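\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\title{The POVM Problem for Werner and Isotropic States:\\ Sharp Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\eta_d^W$ and $\eta_d^I$ be the largest visibilities at which the Werner
and isotropic states on $\C^d\otimes\C^d$ have a local hidden state model for
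all positive operator valued measurements (POVMs). We prove that
\[
 \eta_d^W=1-\frac{1+o(1)}d,\qquad
 \eta_d^I=\frac{H_d-1-o(1)}{d-1},\qquad H_d=\sum_{j=1}^d\frac1j.
\]
Both thresholds therefore agree with those for projective measurements up to
$o(1/d)$. The best earlier lower bounds known to us were $1/e+o(1)$ and
$c\log d/d$ with a small constant $c$. This settles the POVM problem
asymptotically; equality in a fixed dimension $d\ge3$ is not proved.
The second formula also gives the noise threshold at which all measurements
on $\C^d$ become compatible.

The main tool is an existence theorem for couplings of a complex Gaussian
vector with an arbitrary tight frame, with prescribed conditional second
moments. Orthonormal bases are asymptotically the worst frames.
\end{abstract}

\section{Introduction and main results}

\subsection{The POVM problem}
The POVM problem asks whether general measurements detect steering in
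symmetric states for which projective measurements detect none.
A POVM on $\C^d$ is a finite family $(M_a)$ of positive semidefinite matrices
with sum $I$. A bipartite state $\rho$ is \emph{unsteerable} for a class of
measurements if there are a probability measure $\pi$ and states
$\rho_\lambda$ such that every $(M_a)$ in the class satisfies
\begin{equation}\label{eq:lhs}
 \tr_A[(M_a\otimes I)\rho]=\int p(a\mid\lambda)\rho_\lambda\dd\pi(\lambda)
\end{equation}
for some probabilities $p(a\mid\lambda)$. Only $p$ may depend on the
measurement. Such a representation is called a local hidden state model.

For $0\le\eta\le1$, the Werner and isotropic states are
\[
 \rho^W_\eta=\eta\,\frac{2P_{\rm asym}}{d(d-1)}+(1-\eta)\frac I{d^2},
 \qquad
 \rho^I_\eta=\eta\,\Omega\Omega^*+(1-\eta)\frac I{d^2},
\]
where $P_{\rm asym}$ projects onto the antisymmetric tensors and
$\Omega=d^{-1/2}\sum_je_j\otimes e_j$. They are unsteerable for projective
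measurements if and only if
\begin{equation}\label{eq:projective}
 \eta\le1-\frac1d
 \qquad\text{and}\qquad
 \eta\le\frac{H_d-1}{d-1},
\end{equation}
respectively. The first model is Werner's \cite{Werner}. The second appears
in \cite{Almeida,WJD}, and Wiseman, Jones, and Doherty \cite{WJD} proved that
both are optimal.

Let $\eta_d^W$ and $\eta_d^I$ be the suprema of the values of $\eta$ for
which these states are unsteerable for all POVMs. They are at most the numbers
in \eqref{eq:projective}. The problem is to decide whether they are smaller;
see \cite{NG,Review}. Extending Werner's model to POVMs is a question that
goes back to \cite{Werner,Barrett}.

\subsection{Models for general measurements}
Barrett \cite{Barrett} constructed the first model for an entangled state that
covers all POVMs. It gives $\eta_d^W\ge(3/e+o(1))/d$, and the same bound for
$\eta_d^I$ was obtained in \cite{Almeida}. Nguyen and G\"uhne \cite{NG}
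improved the Werner bound to $1/e+o(1)$. Kotowski and Oszmaniec \cite{KO}
simulated noisy POVMs by projective measurements and deduced
$\eta_d^I\ge c\log d/d$ for a small absolute constant $c$. For $d=2$, Zhang
and Chitambar \cite{ZC} and Renner \cite{Renner} showed that both thresholds
equal the projective value $1/2$.

In large dimension these results leave open whether POVMs lower the thresholds
by a constant factor. The projective models output the basis vector having the
least, or the greatest, overlap with the hidden state. The symmetries of a
basis then force the matrix identity \eqref{eq:lhs}. A general POVM has no
symmetries, but \eqref{eq:lhs} must still hold exactly for every outcome.

\subsection{Main results}
The first theorem determines both thresholds up to $o(1/d)$.

\begin{theorem}[Sharp asymptotics]\label{thm:main}
For every $0<\varepsilon<1$ there is $d_0(\varepsilon)$ such that the
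following statements hold for $d\ge d_0(\varepsilon)$.
\begin{enumerate}[label=\rm(\roman*)]
\item The state $\rho^W_\eta$ is unsteerable for all POVMs whenever
\[
 \eta\le1-\frac{1+\varepsilon}d.
\]
\item The state $\rho^I_\eta$ is unsteerable for all POVMs whenever
\[
 \eta\le\frac{H_d-1-\varepsilon}{d-1}.
\]
\end{enumerate}
By \eqref{eq:projective}, neither statement holds with $\varepsilon<0$.
\end{theorem}

We deduce this from a theorem about couplings. Let $g$ be a complex Gaussian
vector with density $\pi^{-d}e^{-|g|^2}$. A \emph{frame} is a finitely
supported probability measure $\nu$ on the unit vectors of $\C^d$ with
$\int\varphi\varphi^*\dd\nu=I/d$. A \emph{response} is a family of Borel
functions $p_\varphi(g)\ge0$ with $\int p_\varphi(g)\dd\nu(\varphi)=1$.
Equivalently, it is the density of a coupling of $g$ with $\nu$. Put
\[
 C^m(\varphi)=m\,\varphi\varphi^*+\frac{d-m}{d-1}(I-\varphi\varphi^*).
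\]
We call $m$ \emph{attainable} for $\nu$ if some response satisfies
\begin{equation}\label{eq:attain}
 \E[p_\varphi(g)gg^*]=C^m(\varphi)
 \qquad\text{for every }\varphi\in\operatorname{supp}\nu.
\end{equation}

\begin{theorem}[Gaussian couplings with frames]\label{thm:coupling}
Let $0<\varepsilon<1$ and $d\ge d_0(\varepsilon)$. Every
\[
 m\in\Bigl[\frac{1+\varepsilon}d,\ H_d-\varepsilon\Bigr]
\]
is attainable for every frame in $\C^d$. For the uniform measure on an
orthonormal basis, the attainable set is exactly $[1/d,H_d]$.
\end{theorem}

No restriction is placed on the number of vectors, their weights, or their
mutual angles.

\begin{remark}\normalfont
The exact form of the POVM problem corresponds to $\varepsilon=0$. Our argument
does not reach this endpoint for any fixed $d\ge3$, and we do not estimate
$d_0(\varepsilon)$.
\end{remark}

\subsection{Consequences and extensions}
A local hidden state model is also a local hidden variable model. The states
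in Theorem~\ref{thm:main} thus satisfy every Bell inequality under arbitrary
local POVMs on one copy.

Measurements are \emph{jointly measurable} if all of them arise from a single
measurement by classical processing of its outcome. The connection with
steering is due to \cite{QVB,UMG}. The amount of white noise that makes all
measurements jointly measurable was studied in \cite{HKRS}.

\begin{corollary}[Incompatibility breaking]\label{cor:jm}
Let $d\ge d_0(\varepsilon)$ and $0\le\eta\le(H_d-1-\varepsilon)/(d-1)$.
Then the measurements
\[
 M_a^\eta=\eta M_a+(1-\eta)\frac{\tr M_a}d\,I,
\]
where $(M_a)$ ranges over all POVMs on $\C^d$, are jointly measurable.
Moreover, for every state $\rho$ on $\C^d\otimes\C^{d'}$, the state
$\eta\rho+(1-\eta)(I/d)\otimes\tr_A\rho$ is unsteerable for all POVMs.
Both assertions fail for $\eta>(H_d-1)/(d-1)$.
\end{corollary}

\subsection{Proof strategy}
Our formulation parallels the coupling method used by Deng, Li, Liu, and Ma
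\cite{DLLM} to prove the higher-dimensional Nitsche conjecture. They observe
that one invariant marginal fixes the laws of the scalar projections, however
irregular the other marginal is. A selector makes their problem linear, and
the degree-one multiplier of a monotone zonal kernel gives the sharp constant.

Here the invariant marginal is the law of $g$, and the irregular one is $\nu$.
The projections $t_\varphi=|\varphi^*g|^2$ are all exponential with mean one.
For any kernel $K$, the matrix $\E[K(t_\varphi)gg^*]$ is therefore a multiple
of $C^m(\varphi)$, with $m$ independent of $\varphi$ and $\nu$. Barrett's
model rests on this fact for a threshold kernel. The contraction theorem of
\cite{DLLM} is an upper bound over couplings. We need a lower bound.

For Hermitian matrices $Z=(Z_\varphi)$, set
\begin{equation}\label{eq:FT}
 Q_\varphi(g)=g^*Z_\varphi g,\qquad
 F(Z)=\E\max_\varphi Q_\varphi,\qquad
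 T_m(Z)=\int\tr\bigl(Z_\varphi C^m(\varphi)\bigr)\dd\nu.
\end{equation}
By convex duality, $m$ is attainable exactly when $F\ge T_m$. Let $m_*$ be
$H_d$ or $1/d$. For a seminorm $N$ adapted to this endpoint, we prove
\[
 F\ge T_{m_0}+cN,
 \qquad
 F\ge T_{m_*}-o(1)N,
\]
where $|m_0-m_*|$ is $O(1)$ at the upper endpoint and $O(1/d)$ at the lower
one. A small multiple of the first inequality absorbs the error in the second.

The first inequality comes from a normalized monotone zonal kernel. The
Brascamp--Lieb inequality controls its normalizing factor. The second comes
from selecting the extreme projection in a determinantal sample of the frame.
Repulsion in the sample suppresses nearly parallel vectors, and
equidistribution then gives the same limit law as for a basis. Determinantal
weights on POVM outcomes were used for a different purpose by Frenkel and
Weiner \cite{FW}.

Section~\ref{sec:dual} treats bases and duality, and Section~\ref{sec:proj}
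contains the projection estimates. The two inequalities are proved in
Sections~\ref{sec:zonal} and~\ref{sec:det}. Section~\ref{sec:states} returns
to quantum states.

\section{Extremal frames and dual reduction}\label{sec:dual}

\subsection{Orthonormal bases and sharpness}\label{sec:basis}
Let $\nu$ be uniform on an orthonormal basis. The $d$ variables $t_\varphi$ are
independent exponentials. If $m$ is attainable, then
\[
 \frac1d=\E\min_\varphi t_\varphi
 \le m=\E\int p_\varphi t_\varphi\dd\nu
 \le\E\max_\varphi t_\varphi=H_d.
\]
Conversely, let $p_\varphi$ be $d$ times the indicator that $t_\varphi$ is the
smallest projection. Invariance under phases and permutations shows that
$\E[p_\varphi gg^*]$ is diagonal, scalar on $\varphi^\perp$, and of trace $d$.
It thus equals $C^{1/d}(\varphi)$. The largest projection gives
$C^{H_d}(\varphi)$. For every frame the attainable set is an interval, since
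$C^m$ is affine in $m$. This proves the last assertion of
Theorem~\ref{thm:coupling}.

\subsection{Selectors and convex duality}
The following criterion is standard in steering; compare \cite{NMVJ}.

\begin{lemma}\label{lem:dual}
The number $m$ is attainable if and only if $F(Z)\ge T_m(Z)$ for every $Z$.
The difference $F(Z)-T_m(Z)$ is unchanged when a common Hermitian matrix is
subtracted from all the $Z_\varphi$.
\end{lemma}

\begin{proof}
Responses form a weak-$*$ compact convex subset of a finite product of
$L^\infty$ spaces. Hence the families $(\E[p_\varphi gg^*])_\varphi$ form a
compact convex set. Its support function at $Z$ is
$\sup_p\E\int p_\varphi Q_\varphi\dd\nu$. A Borel selector of a maximizing
$\varphi$ shows that this equals $F(Z)$. Separation gives the criterion.
The last assertion follows from $\E gg^*=I=\int C^m\dd\nu$.
\end{proof}

We treat both endpoints together. Define the \emph{rank} $s_\varphi$ as follows:
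\[
 \begin{array}{c|c|c|c}
  &m_*&s_\varphi&t(s)\\ \hline
  \text{upper case}&H_d&d\,e^{-t_\varphi}&\log(d/s)\\
  \text{lower case}&1/d&d\,(1-e^{-t_\varphi})&-\log(1-s/d)
 \end{array}
\]
Thus $t_\varphi=t(s_\varphi)$, and $s_\varphi$ is uniform on $(0,d)$ for
every unit vector $\varphi$.

Given $\varphi$ and a Hermitian matrix $Z$, put $P=I-\varphi\varphi^*$ and
\[
 z=\varphi^*Z\varphi,\qquad u=PZ\varphi,\qquad B=PZP.
\]
Then $g^*Zg=X(\varphi^*g,g)$, where
\begin{equation}\label{eq:X}
 X(x,\xi)=z|x|^2+2\operatorname{Re}(\bar x\,u^*\xi)+\xi^*B\xi.
\end{equation}
We add the subscript $\varphi$ when $Z=Z_\varphi$. Matrix norms $\|\cdot\|$
are Hilbert--Schmidt norms. The frame condition gives
\begin{equation}\label{eq:isotropy}
 \int|A\psi|^2\dd\nu(\psi)=\frac{\|A\|^2}d
\end{equation}
for every matrix $A$ with $d$ columns.

From now on $d$ is large. A quantity $o(1)$ tends to zero as $d\to\infty$,
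uniformly in frames, vectors, matrices, and test functions. It may depend on
the parameters $k,n,s,R$, which are fixed before $d$. Constants $c,C>0$ without
subscripts are absolute.

\section{Equidistributed projections under conditioning}\label{sec:proj}
We need to know that fixing a few projections has little effect on the others.
We use the geometric Brascamp--Lieb inequality \cite{Ball,Barthe} in the
following form. If $w_j$ are unit vectors in a complex Euclidean space,
$c_j>0$, and $\sum_jc_jw_jw_j^*\le I$, then
\begin{equation}\label{eq:BL}
 \E\prod_jf_j(w_j^*g)^{c_j}\le\prod_j\bigl(\E f_j(w_j^*g)\bigr)^{c_j}
\end{equation}
for nonnegative Borel functions $f_j$ on $\C$. When the sum is $I$, this is the
usual inequality for the real planes $\C w_j$, with Gaussian weights included
in the functions. In general, complete the sum to $I$ and take the additional
functions equal to one.

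\begin{lemma}\label{lem:cond}
Let $\Pi$ be an orthogonal projection of rank at most two, and let $y$ be in
its range with $|y|^2\le25\log d$. Write $\E_y$ for expectation given
$\Pi g=y$. Put $r_\psi=|\Pi\psi|^2$ and $r_0=10^{-5}$. For Borel
$f:[0,\infty)\to[0,1]$, put $\bar f=\int_0^\infty f(t)e^{-t}\dd t$. Then
\begin{gather}
 \E_yf(t_\psi)=(1+o(1))\bar f+O(d^{-4})
 \qquad\text{if }r_\psi\le d^{-1/2},\label{eq:far}\\
 d\int_{\{d^{-1/2}<r_\psi\le r_0\}}\E_yf(t_\psi)\dd\nu
 \le2d^{3/4}\bar f+O(d^{-3}),\label{eq:middle}\\
 d\,\nu\{r_\psi>r_0\}\le2/r_0.\label{eq:near}
\end{gather}
For every bounded real Borel function $f$ and every set
$\mathcal G\subset\{r_\psi\le r_0\}$,
\begin{equation}\label{eq:exp}
 \E_y\exp\Bigl(d\int_{\mathcal G}f(t_\psi)\dd\nu\Bigr)
 \le\exp\Bigl(\frac d2\int_{\mathcal G}
 \E_y\bigl[e^{2f(t_\psi)}-1\bigr]\dd\nu\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:isotropy}, $\nu\{r_\psi>a\}\le2/(ad)$, which gives
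\eqref{eq:near}. Suppose that $r=r_\psi\le r_0$. Conditionally, $w=\psi^*g$ is
complex Gaussian with variance $1-r$ and mean $b=\psi^*y$, where
$|b|^2\le25r\log d$. The event $|w|^2>9\log d$ has probability at most $d^{-4}$
under this law and under the standard law. The ratio of the two densities is
\[
 \frac1{1-r}\exp\Bigl(|w|^2-\frac{|w-b|^2}{1-r}\Bigr).
\]
On $|w|^2\le9\log d$ it is at most $2e^{2|w||b|}\le d^{1/4}$. It is $1+o(1)$
there if $r\le d^{-1/2}$. This proves \eqref{eq:far} and \eqref{eq:middle}.

For \eqref{eq:exp}, apply \eqref{eq:BL} in $\ker\Pi$ to the vectors
$w_\psi=(I-\Pi)\psi/\sqrt{1-r_\psi}$ with weights $c_\psi=d\nu(\psi)/2$.
These are admissible because $1-r_\psi\ge1/2$. Then use $\log a\le a-1$.
\end{proof}

Call a tuple $(\varphi_0,\dots,\varphi_k)$ of unit vectors \emph{separated} if
$|\varphi_i^*\varphi_j|^2\le d^{-1/2}$ for $i\ne j$. By \eqref{eq:isotropy},
for each fixed $\varphi_0$ the remaining vectors fail to give a separated tuple
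with $\nu^k$-probability $O_k(d^{-1/2})$.

\begin{lemma}\label{lem:tuple}
Let $(\varphi_0,\dots,\varphi_k)$ be separated, and put $x_j=\varphi_j^*g$.
On the set $\max_j|x_j|^2\le12\log d$, the following statements hold.
\begin{enumerate}[label=\rm(\roman*)]
\item The joint density of the $x_j$ is $1+o(1)$ times the product of their
individual densities.
\item Given the $x_j$, one can realize $g$ as a function of them and of an
independent standard Gaussian vector $\xi$ so that
\[
 \E_\xi\bigl|g^*Zg-X(x_0,\xi)\bigr|
 \le C_k\log d\sum_{j=1}^k
 \bigl(|x_0|\,|u^*\varphi_j|+|B\varphi_j|\bigr).
\]
Here $Z$ is any Hermitian matrix, decomposed at $\varphi_0$. The realization
does not depend on $Z$ or on the order of the tuple.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ have columns $\varphi_j$. The vector $x=\Phi^*g$ has covariance
$G=\Phi^*\Phi=I+O_k(d^{-1/4})$. Its density is
$\pi^{-k-1}(\det G)^{-1}e^{-x^*G^{-1}x}$, which proves (i).

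The conditional law of $g$ is that of $\xi+\Phi\alpha$, where
$\alpha=G^{-1}(x-\Phi^*\xi)$. We have $\E_\xi|\alpha|^2\le C_k\log d$, and
\[
 g^*Zg-X(x_0,\xi)
 =2\operatorname{Re}(\bar x_0u^*\Phi\alpha)
 +2\operatorname{Re}(\xi^*B\Phi\alpha)+(\Phi\alpha)^*B\Phi\alpha.
\]
Since $u^*\varphi_0=0$ and $B\varphi_0=0$, the Cauchy--Schwarz inequality
gives (ii).
\end{proof}

By \eqref{eq:isotropy}, the $\nu^k$-average of the bound in (ii) is at most
\begin{equation}\label{eq:tuple-error}
 C_k\frac{\log d}{\sqrt d}\bigl(|x_0|\,|u|+\|B\|\bigr).
\end{equation}

\section{A zonal response and the coarse bound}\label{sec:zonal}

\subsection{The kernel and its normalization}
Fix $n\ge2$, to be chosen below. Define
\[
 K_\varphi=\frac{a_d\,d}n\Bigl(1+\frac{s_\varphi}n\Bigr)^{-6},
 \qquad
 S=\int K_\varphi\dd\nu,
\]
where $a_d$ is determined by $\E K_\varphi=1$. Thus $5\le a_d\le6$ and
$a_d\to5$. The kernel is a monotone function of $t_\varphi$, and
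\begin{equation}\label{eq:K-bounds}
 d^{-5}\le\frac5{64}\Bigl(\frac nd\Bigr)^5\le K_\varphi\le\frac{6d}n.
\end{equation}
Let $\tau$ be the law of $t_\varphi$ under $K_\varphi\dd\PP$. It does not
depend on $\varphi$. Denote its mean by $\mu$ and its standard deviation by
$\sigma$. By \eqref{eq:K-bounds},
\begin{equation}\label{eq:tau-tail}
 \tau\{t>a\}\le3de^{-a}.
\end{equation}

Under the same measure, $v=s_\varphi/n$ has density $a_d(1+v)^{-6}$ on
$(0,d/n)$. In the upper case, $t=\log(d/n)-\log v$. In the lower case, the
first four moments of $(d/n)t$ converge to those of the density
$5(1+v)^{-6}$. Indeed, $(d/n)t\le2v$ for $v\le d/(2n)$, and the remaining range
contributes $O(n/d)$. Consequently, for $d$ large in terms of $n$,
\begin{equation}\label{eq:scales}
 \begin{aligned}
 &\mu=\log(d/n)+O(1),\quad\sigma\asymp1&&\text{in the upper case},\\
 &\mu\asymp\sigma\asymp n/d&&\text{in the lower case}.
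 \end{aligned}
\end{equation}
In both cases
\begin{equation}\label{eq:moments}
 \|t-\mu\|_{L^4(\tau)}\le C\sigma,\qquad
 c\sigma\le\mu\le C\sigma\log d,\qquad\sigma\le C.
\end{equation}
All these constants are independent of $n$.

\begin{lemma}\label{lem:S}
In the setting of Lemma~\ref{lem:cond}, $\E_yS\le1+C/n+o(1)$. Moreover, there
are numbers $\delta_n\to0$ such that, for every $\varphi$,
\[
 \E\bigl[K_\varphi(1-S^{-1})^2\bigr]\le\delta_n^2+o(1).
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:far}--\eqref{eq:near} with
$f(t_\psi)=nK_\psi/(6d)$.

Next apply \eqref{eq:exp} with $f(t_\psi)=-\lambda K_\psi/d$ and
$\mathcal G=\{r_\psi\le d^{-1/2}\}$. By \eqref{eq:far}, uniformly in
$\lambda>0$,
\[
 \E_ye^{-\lambda S}\le e^{-(1-o(1))\Psi_d(\lambda)+o(1)},
 \qquad
 \Psi_d(\lambda)=\frac n2\int_0^{d/n}
 \Bigl(1-e^{-2a_d\lambda(1+v)^{-6}/n}\Bigr)\dd v.
\]
If $1\le\lambda\le(d/n)^6$, restrict the integral to $v\le\lambda^{1/6}$ and
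use $1-e^{-a}\ge\frac12\min(a,1)$. This gives
$\Psi_d(\lambda)\ge\lambda^{1/6}/26$. For larger $\lambda$,
\eqref{eq:K-bounds} gives $\lambda S\ge5\lambda^{1/6}/64$. Hence
$\E_ye^{-\lambda S}\le2\exp(-\lambda^{1/6}/30)$ for all $\lambda\ge1$.
Dominated convergence yields
\[
 \E_yS^{-2}=\int_0^\infty\lambda\,\E_ye^{-\lambda S}\dd\lambda
 \le\int_0^\infty\lambda e^{-\Psi(\lambda)}\dd\lambda+o(1),
 \qquad\Psi=\lim_{d\to\infty}\Psi_d.
\]
As $n\to\infty$, $\Psi(\lambda)$ increases to
$5\lambda\int_0^\infty(1+v)^{-6}\dd v=\lambda$. The last integral in the
display therefore tends to one. By Jensen's inequality,
\[
 \E_y(1-S^{-1})^2\le1-\frac2{\E_yS}+\E_yS^{-2}\le\delta_n^2+o(1)
\]
for some $\delta_n\to0$. Take $\Pi=\varphi\varphi^*$ and integrate over
$t_\varphi\le12\log d$. By \eqref{eq:K-bounds} and \eqref{eq:tau-tail}, the
complementary event contributes at most $d^{10}\cdot3d^{-11}$.
\end{proof}

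\subsection{The gain from comparing two outcomes}
Define a norm on Hermitian matrices by
$\|Z\|_\varphi^2=\E[K_\varphi(g^*Zg)^2]$. Under $K_\varphi\dd\PP$, the
coordinate $\varphi^*g$ has uniform phase and is independent of $Pg$.
Thus \eqref{eq:X} gives
\begin{equation}\label{eq:norm}
 \|Z\|_\varphi^2=q^2+h^2+\|B\|^2,
 \qquad q=z\mu+\tr B,\qquad h^2=\sigma^2z^2+2\mu|u|^2.
\end{equation}
The underlying orthogonal summands are
\begin{equation}\label{eq:summands}
 q,\qquad z(|x|^2-\mu),\qquad
 2\operatorname{Re}(\bar x\,u^*\xi),\qquad\xi^*B\xi-\tr B.
\end{equation}
Each has $L^4$ norm at most $C$ times its $L^2$ norm. For the second and third
this follows from \eqref{eq:moments}. The fourth is a linear combination of
independent centered exponentials.

For a family $Z=(Z_\varphi)$, define
\[
 N=N(Z)=\min_{Y=Y^*}\int\|Z_\varphi-Y\|_\varphi\dd\nu.
\]
Call $Z$ \emph{centered} if $Y=0$ attains the minimum. By
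Lemma~\ref{lem:dual}, we may assume this when estimating $F-T_m$.
Since $|\tr B|\le|q|+\mu|z|\le C\|Z\|_\varphi\log d$, a centered family
satisfies
\begin{equation}\label{eq:T-approx}
 T_m(Z)=\int(mz_\varphi+\tr B_\varphi)\dd\nu+o(1)N,
 \qquad0\le m\le2\log d.
\end{equation}

\begin{lemma}\label{lem:coarse}
There are absolute constants $n$ and $c_0>0$ such that, with $m_0=\mu$,
\[
 F(Z)\ge T_{m_0}(Z)+c_0N(Z)
\]
for all sufficiently large $d$, all frames, and all $Z$.
\end{lemma}

\begin{proof}
Assume that $Z$ is centered. The functions $K_\varphi/S$ form a response.
Put $\bar Q=S^{-1}\int K_\varphi Q_\varphi\dd\nu$. Since
$\E[K_\varphi Q_\varphi]=q_\varphi$, Cauchy--Schwarz, Lemma~\ref{lem:S}, and
\eqref{eq:T-approx} give
\begin{equation}\label{eq:mean}
 \E\bar Q\ge T_{m_0}(Z)-(\delta_n+o(1))N.
\end{equation}
Also $|Q_\varphi-Q_\psi|\le2\max_\chi Q_\chi-Q_\varphi-Q_\psi$. Averaging in
both indices gives
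\begin{equation}\label{eq:spread}
 F(Z)-\E\bar Q\ge\frac12\iint
 \E\bigl[S^{-2}K_\varphi K_\psi|Q_\varphi-Q_\psi|\bigr]\dd\nu\dd\nu.
\end{equation}
We show that the right side is at least $(c-o(1))N$, with $c$ independent
of $n$.

Let $x,x',\xi$ be independent. Take $x,x'$ with uniform phases and squared
moduli of law $\tau$, and take $\xi$ standard Gaussian. Put
$V=X_\varphi(x,\xi)-X_\psi(x',\xi)$. Its $L^2$ norm $D=D(\varphi,\psi)$
satisfies
\begin{equation}\label{eq:D}
 D^2=(q_\varphi-q_\psi)^2+\|B_\varphi-B_\psi\|^2+h_\varphi^2+h_\psi^2.
\end{equation}
The variable $V$ is a sum of six orthogonal terms of the types
\eqref{eq:summands}, so $\|V\|_4\le CD$. The Paley--Zygmund inequality gives
$\PP(|V|\ge D/2)\ge c_1$ for an absolute $c_1>0$.

Suppose that $(\varphi,\psi)$ is separated. Build $g$ from $x,x',\xi$ as in
Lemma~\ref{lem:tuple}, and let
\[
 \mathcal E=\{|x|^2,|x'|^2\le12\log d,\ \ S(g)\le C_1\}.
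\]
The first two conditions imply that the projection of $g$ onto
$\operatorname{span}(\varphi,\psi)$ has squared norm at most $25\log d$.
By \eqref{eq:tau-tail}, Lemma~\ref{lem:S}, and Markov's inequality, there is an
absolute $C_1$ with $\PP(\mathcal E)\ge1-c_1/2$. Hence
$\E[\one_{\mathcal E}|V|]\ge c_1D/4$. By Lemma~\ref{lem:tuple}(i), the
expectation in \eqref{eq:spread} is at least
\[
 \frac1{2C_1^2}\Bigl(\frac{c_1D}4
 -\E\bigl[\one_{\mathcal E}|Q_\varphi(g)-Q_\psi(g)-V|\bigr]\Bigr).
\]
Apply Lemma~\ref{lem:tuple}(ii) in both orders. By \eqref{eq:tuple-error},
\eqref{eq:norm}, and $\E|x|\le\sqrt\mu$, the last expectation integrates to
$o(1)N$ over the separated pairs. The other pairs contribute $o(1)N$ to
$\iint D$, because $D\le\|Z_\varphi\|_\varphi+\|Z_\psi\|_\psi$. Therefore
\begin{equation}\label{eq:spread-D}
 F(Z)-\E\bar Q\ge c\iint D\dd\nu\dd\nu-o(1)N.
\end{equation}

To bound $\iint D$ from below, test the minimum defining $N$ with
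\[
 Y=\bar B+bI,\qquad\bar B=\int B_\varphi\dd\nu,\qquad
 b=\frac\mu d\int z_\varphi\dd\nu.
\]
Then $\tr Y=\bar q:=\int q_\varphi\dd\nu$. By \eqref{eq:moments} and
\eqref{eq:norm}, $|b|\le CN\log d/d$ and $\|Y\|\le2N$. The components $z,u$
of $Y$ at $\varphi$ have size at most $|Y\varphi|$, and
$\|PYP-Y\|\le2|Y\varphi|$. Consequently
\[
 \|Z_\varphi-Y\|_\varphi
 \le|q_\varphi-\bar q|+h_\varphi+\|B_\varphi-\bar B\|
 +|b|\sqrt d+C|Y\varphi|\log d.
\]
By \eqref{eq:D} and Jensen's inequality, each of the first three terms has
integral at most $\iint D$. By \eqref{eq:isotropy}, the last two have integral
$o(1)N$. It follows that
\[
 N\le3\iint D\dd\nu\dd\nu+o(1)N.
\]
Together with \eqref{eq:mean} and \eqref{eq:spread-D}, this gives
$F\ge T_{m_0}+(c-\delta_n-o(1))N$. Choose $n$ with $\delta_n<c/2$.
\end{proof}

We keep this $n$ fixed. From \eqref{eq:scales} we obtain
\begin{equation}\label{eq:m0}
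 |m_0-m_*|\le C\sigma,
\end{equation}
where $\sigma\asymp1$ in the upper case and $\sigma\asymp1/d$ in the lower case.

\section{Determinantal selectors and the sharp bounds}\label{sec:det}

\subsection{Extreme ranks in a sample of the frame}
The Gram matrix of the vectors $\sqrt{d\nu(\varphi)}\,\varphi$ is an orthogonal
projection. The associated determinantal measure \cite{Lyons} is the law of a
random subset $\Lambda$ of $\operatorname{supp}\nu$ such that
\begin{equation}\label{eq:dpp}
 \PP(\varphi_1,\dots,\varphi_k\in\Lambda)
 =d^k\det G(\varphi_1,\dots,\varphi_k)\prod_{j=1}^k\nu(\varphi_j)
\end{equation}
for distinct $\varphi_j$. Here $G$ denotes the Gram matrix. We take $\Lambda$
independent of $g$. Its elements are linearly independent, so their ranks are
almost surely distinct. The Hadamard--Fischer inequality gives
\begin{equation}\label{eq:repulsion}
 0\le\det G(\varphi_1,\dots,\varphi_k)\le1-|\varphi_i^*\varphi_j|^2,
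 \qquad i\ne j.
\end{equation}

Put $L=\log d+\sqrt{\log d}$. We first show that the factor in
\eqref{eq:repulsion} makes pairs that are not separated negligible.

\begin{lemma}\label{lem:close}
Fix $s>0$. Suppose that either $\psi=\varphi$ or $(\varphi,\psi)$ is separated.
Let $\PP_y$ denote conditioning on values of $\varphi^*g$ and $\psi^*g$ with
$t_\varphi,t_\psi\le L$. Let $\mathcal C$ consist of the vectors $\chi$ that
are not separated from $\psi$ and, if $\psi\ne\varphi$, are separated from
$\varphi$. Then
\[
 d\int_{\mathcal C}\bigl(1-|\psi^*\chi|^2\bigr)
 \PP_y(s_\chi<s)\dd\nu(\chi)=o(1).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cond} to the projection $\Pi$ onto
$\operatorname{span}(\varphi,\psi)$. On $\mathcal C$ we have
$r_\chi>d^{-1/2}$. By \eqref{eq:middle} with $\bar f=s/d$, the part with
$r_\chi\le r_0$ contributes $o(1)$. The remaining part has $\nu$-measure at
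most $2/(r_0d)$.

Fix $0<\theta<1$. In that remaining part, the vectors with
$|\psi^*\chi|^2>1-\theta$ contribute at most $2\theta/r_0$. For the others,
separation gives $\Pi\chi=(\psi^*\chi)\psi+O(d^{-1/4})$. Thus the conditional
variance of $\chi^*g$ lies in $[\theta/2,1]$, and its conditional mean has
modulus at most $\sqrt{(1-\theta)L}+o(1)$.

In the upper case, $s_\chi<s$ means $|\chi^*g|>\sqrt{\log(d/s)}$. This requires
a deviation from the mean that tends to infinity. In the lower case, it
requires $\chi^*g$ to lie in a disk of area $O(s/d)$. In both cases
$\PP_y(s_\chi<s)\to0$ uniformly. Let $d\to\infty$ and then $\theta\to0$.
\end{proof}

For a fixed $\varphi$ in the frame, write $\PP_x,\E_x$ for conditioning on
$\varphi^*g=x$. Define
\[
 \Gamma_s(g)=\PP\bigl(s_\psi\ge s\text{ for all }
 \psi\in\Lambda\setminus\{\varphi\}\bigm|g,\ \varphi\in\Lambda\bigr).
\]
For fixed $R$ and $0<s\le R$, equations \eqref{eq:X}, \eqref{eq:scales}, and
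\eqref{eq:norm} give
\begin{equation}\label{eq:conditional-norm}
 \bigl(\E_xQ_\varphi^2\bigr)^{1/2}+|x|\,|u_\varphi|
 \le C_R(1+|\log s|)\|Z_\varphi\|_\varphi
 \qquad\text{if }|x|^2=t(s).
\end{equation}
The next lemma is a Poisson approximation by the classical method of
factorial moments.

\begin{lemma}\label{lem:poisson}
Fix $s>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $|x|^2\le L$, then
$\PP_x(\min_{\psi\in\Lambda}s_\psi\ge s)\le1/s+o(1)$.
\item If $|x|^2=t(s)$, then
\[
 \E_x[Q_\varphi\Gamma_s]
 =e^{-s}\bigl(z_\varphi t(s)+\tr B_\varphi\bigr)+o(1)\|Z_\varphi\|_\varphi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $t(s)\le L$ for large $d$, we have $|x|^2\le L$ in both parts.
Call $\psi$ \emph{active} if $s_\psi<s$. Call it \emph{regular} if it is
active, is separated from $\varphi$, and has $t_\psi\le L$. For $\psi$
separated from $\varphi$, \eqref{eq:far} gives
\begin{equation}\label{eq:regular}
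 \PP_x(t_\psi>L)=o(1/d),\qquad
 \PP_x(\psi\text{ is regular})=\frac{s+o(1)}d.
\end{equation}
Define
\begin{align*}
 W&=d\,\nu\{\psi:\psi\text{ is active}\},\\
 \Delta_1&=d\int\bigl(1-|\varphi^*\psi|^2\bigr)
 \one\{\psi\text{ is active but not regular}\}\dd\nu,\\
 \Delta_2&=d^2\iint\bigl(1-|\psi^*\chi|^2\bigr)
 \one\{\psi,\chi\text{ are regular and not separated}\}\dd\nu\dd\nu.
\end{align*}
Lemma~\ref{lem:close} with $\psi=\varphi$, together with \eqref{eq:regular},
gives $\E_x\Delta_1=o(1)$. Conditioning also on $\psi^*g$ and using the other
case of that lemma gives $\E_x\Delta_2=o(1)$.

Let $\mathcal N$ count the regular elements of $\Lambda$. By \eqref{eq:dpp} and
\eqref{eq:regular}, $\E_x\mathcal N=s+o(1)$. In
$\E_x[\mathcal N(\mathcal N-1)]$, the separated pairs contribute $s^2+o(1)$ by
Lemma~\ref{lem:tuple}(i). The others contribute $\E_x\Delta_2$. Thus
$\mathcal N$ has variance $s+o(1)$, and Chebyshev's inequality proves (i).

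For (ii), normalize $\|Z_\varphi\|_\varphi=1$. By \eqref{eq:near}, the vectors
with $|\varphi^*\psi|^2>r_0$ add at most $2/r_0$ to $W$. Apply \eqref{eq:exp}
to the others, and use \eqref{eq:far} and \eqref{eq:middle}. The result is
\begin{equation}\label{eq:W}
 \E_xe^{4W}\le\exp\Bigl(\frac8{r_0}+\frac{e^8-1}2(s+o(1))\Bigr)\le C_s.
\end{equation}
Inclusion--exclusion and \eqref{eq:dpp} give
\[
 \Gamma_s=\sum_{k\ge0}(-1)^kA_k,\qquad
 A_k=\frac{d^k}{k!}\int\det G(\varphi,\psi_1,\dots,\psi_k)
 \prod_{j=1}^k\one\{s_{\psi_j}<s\}\dd\nu^k.
\]
We have $0\le A_k\le W^k/k!\le2^{-k}e^{2W}$. By \eqref{eq:conditional-norm} and
\eqref{eq:W}, $|\E_x[Q_\varphi A_k]|\le C_s2^{-k}$. It is therefore enough to
prove, for each fixed $k$, that
\begin{equation}\label{eq:factorial}
 \E_x[Q_\varphi A_k]
 =\frac{s^k}{k!}\bigl(z_\varphi t(s)+\tr B_\varphi\bigr)+o(1).
\end{equation}

Let $A_k'$ be the part of $A_k$ in which the whole tuple is separated and every
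$\psi_j$ is regular. By \eqref{eq:repulsion},
\[
 0\le A_k-A_k'\le C_k(\Delta_1+\Delta_2)(1+W)^k.
\]
The right side tends to zero in probability. Its fourth moment is bounded by
\eqref{eq:W}, since $\Delta_1\le W$ and $\Delta_2\le W^2$. Hence
$A_k-A_k'\to0$ in $L^2(\PP_x)$, and we may replace $A_k$ by $A_k'$ in
\eqref{eq:factorial}.

For a separated tuple the determinant is $1+o(1)$. By
Lemma~\ref{lem:tuple}(i), all its $\psi_j$ are regular with conditional
probability $(1+o(1))(s/d)^k$. Given their coordinates,
Lemma~\ref{lem:tuple}(ii) replaces the conditional mean of $Q_\varphi$ by
\[
 \E_\xi X_\varphi(x,\xi)=z_\varphi t(s)+\tr B_\varphi.
\]
This number is bounded, and the $\nu^k$-average of the error is $o(1)$, by
\eqref{eq:tuple-error} and \eqref{eq:conditional-norm}. Separated tuples have
measure $1-o(1)$, so \eqref{eq:factorial} follows.
\end{proof}

\subsection{The endpoint estimate}

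\begin{lemma}\label{lem:sharp}
Uniformly over all frames and all $Z$,
\[
 F(Z)\ge T_{m_*}(Z)-o(1)N(Z).
\]
\end{lemma}

\begin{proof}
Assume that $Z$ is centered, and fix $R\ge1$. Let $\mathcal B$ be the event
that all ranks in $\Lambda$ are at least $R$. Outside $\mathcal B$, select the
element of $\Lambda$ of least rank. On $\mathcal B$, use the response
$K_\varphi/S$. The selected quadratic form is at most the maximum. Since
$\PP(\varphi\in\Lambda)=d\nu(\varphi)$ and $s_\varphi$ is uniform on $(0,d)$,
\begin{equation}\label{eq:selector}
 \begin{aligned}
 F(Z)&\ge\int J_\varphi\dd\nu
 -\int\E\bigl[K_\varphi S^{-1}|Q_\varphi|\one_{\mathcal B}\bigr]\dd\nu,\\
 J_\varphi&=\int_0^R\E[Q_\varphi\Gamma_s\mid s_\varphi=s]\dd s.
 \end{aligned}
\end{equation}

Under $K_\varphi\dd\PP$, the event $\mathcal B$ has probability at most
$1/R+o(1)$, by Lemma~\ref{lem:poisson}(i) and \eqref{eq:tau-tail}.
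Under the same measure, $\|S^{-1}\|_2\le C$ by Lemma~\ref{lem:S}, and
$\|Q_\varphi\|_4\le C\|Z_\varphi\|_\varphi$ by \eqref{eq:summands}.
H\"older's inequality bounds the subtracted term in \eqref{eq:selector} by
$(CR^{-1/4}+o(1))N$.

Lemma~\ref{lem:poisson}(ii), with domination supplied by
\eqref{eq:conditional-norm} and $0\le\Gamma_s\le1$, gives
\[
 J_\varphi=(1-e^{-R})(m_*z_\varphi+\tr B_\varphi)
 +z_\varphi\int_0^Re^{-s}\bigl(t(s)-m_*\bigr)\dd s
 +o(1)\|Z_\varphi\|_\varphi.
\]
Uniformly for $0<s\le R$,
\[
 t(s)-m_*=
 \begin{cases}
 -\log s-\gamma+o(1)&\text{in the upper case},\\
 (s-1+o(1))/d&\text{in the lower case},
 \end{cases}
\]
where $\gamma$ is Euler's constant. Both $-\log s-\gamma$ and $s-1$ have
integral zero against $e^{-s}\dd s$ on $(0,\infty)$. By \eqref{eq:norm} and
\eqref{eq:m0}, the numbers $\sigma|z_\varphi|$ and
$|m_*z_\varphi+\tr B_\varphi|$ are at most $C\|Z_\varphi\|_\varphi$. Hence
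\[
 |J_\varphi-m_*z_\varphi-\tr B_\varphi|
 \le\bigl(CRe^{-R}+o(1)\bigr)\|Z_\varphi\|_\varphi.
\]
Substitute this into \eqref{eq:selector} and use \eqref{eq:T-approx}.
We obtain $F\ge T_{m_*}-(CR^{-1/4}+o(1))N$. Since $R$ is arbitrary, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Let $\epsilon_d\to0$ be a nonnegative bound for the $o(1)$ in
Lemma~\ref{lem:sharp}, and put $\theta=\epsilon_d/c_0$. For large $d$ we have
$\theta\le1$. Add $\theta$ times the inequality of Lemma~\ref{lem:coarse} to
$1-\theta$ times that of Lemma~\ref{lem:sharp}. Since $T_m$ is affine in $m$,
\[
 F(Z)\ge T_m(Z)\quad\text{for all }Z,
 \qquad m=(1-\theta)m_*+\theta m_0.
\]
By Lemma~\ref{lem:dual}, this $m$ is attainable for every frame. By
\eqref{eq:m0}, it is $H_d+o(1)$ in the upper case and $(1+o(1))/d$ in the
lower case. All intermediate values are attainable by convexity.
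Orthonormal bases were treated in Section~\ref{sec:basis}.
\end{proof}

\section{Hidden state models and joint measurability}\label{sec:states}
Let $(M_a)$ be a POVM. Decompose each $M_a$ into rank-one matrices, and write
\[
 M_a=d\int w_a(\varphi)\varphi\varphi^*\dd\nu,
 \qquad w_a\ge0,\qquad\sum_aw_a=1.
\]
Since $\sum_aM_a=I$, the measure $\nu$ is a frame. If $p_\varphi$ satisfies
\eqref{eq:attain}, then $p(a\mid g)=\int w_ap_\varphi(g)\dd\nu$ is a probability
distribution on the outcomes, and
\begin{equation}\label{eq:effects}
 \E[p(a\mid g)gg^*]
 =\frac{m-1}{d-1}M_a+\frac{d-m}{d-1}\,\frac{\tr M_a}d\,I.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:jm}]
Take $m=1+(d-1)\eta$. This lies in $[1,H_d-\varepsilon]$, so
Theorem~\ref{thm:coupling} applies. The right side of \eqref{eq:effects} is
$M_a^\eta$. Thus all the noisy measurements are obtained from the single
measurement $gg^*\dd\PP(g)$.

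Let $\rho_\eta=\eta\rho+(1-\eta)(I/d)\otimes\tr_A\rho$. Then
\[
 \tr_A[(M_a\otimes I)\rho_\eta]=\tr_A[(M_a^\eta\otimes I)\rho]
 =\E\bigl[p(a\mid g)\tr_A[(gg^*\otimes I)\rho]\bigr].
\]
Normalizing the positive matrices $\tr_A[(gg^*\otimes I)\rho]$ gives
\eqref{eq:lhs}. The same calculation works for any joint measurement.
For $\rho=\Omega\Omega^*$ we have $\rho_\eta=\rho^I_\eta$, so
\eqref{eq:projective} rules out both assertions when $\eta>(H_d-1)/(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) is Corollary~\ref{cor:jm} with $\rho=\Omega\Omega^*$. For (i), take
$m=1-\eta$, which lies in $[(1+\varepsilon)/d,1]$. By
Theorem~\ref{thm:coupling} and \eqref{eq:effects},
\[
 \tr_A[(M_a\otimes I)\rho^W_\eta]
 =\eta\,\frac{(\tr M_a)I-M_a}{d(d-1)}+(1-\eta)\frac{\tr M_a}{d^2}I
 =\frac1d\,\E[p(a\mid g)gg^*].
\]
This is \eqref{eq:lhs} with $\dd\pi=d^{-1}|g|^2\dd\PP$ and
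$\rho_g=gg^*/|g|^2$.
\end{proof}

\end{document}
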